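\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}
\title{Inaccessibility without determinacy in $L(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
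\maketitle

\begin{abstract}
Assume $V=L$ and let $\kappa$ be the least inaccessible cardinal. We construct a generic extension in which $L(\RR)\vDash\DC+{}$``$\Theta=\kappa$ is strongly inaccessible''${}+\neg\AD$. Trang proved that $L(\RR,\mu)$, with $\mu$ a normal fine measure, satisfies $\AD$ as soon as $\Theta>\omega_2$, and he conjectured that no measure is needed when $\Theta$ is inaccessible. Our model refutes this conjecture from the weakest possible hypothesis, and shows that the inaccessibility of $\Theta$ in $L(\RR)$ is equiconsistent with one inaccessible cardinal. It follows that the measure in Trang's theorem cannot be replaced by a normal fine filter. We also observe that his other two hypotheses can be relaxed.
\end{abstract}

\section{Introduction}

Let $\Theta$ be the least nonzero ordinal that is not a surjective image of $\RR$. We call $\Theta$ \textbf{weakly inaccessible} if it is a regular limit cardinal, and \textbf{strongly inaccessible} if it is regular and $\RR$ maps onto $\pow(\alpha)$ for every $\alpha<\Theta$. The second property implies the first. In $L(\RR)$, $\Theta$ is always regular, and under $\AD$ it is strongly inaccessible by the coding lemma. A filter on $\pow_{\omega_1}(X)$ is \textbf{fine} if it contains $\{\sigma\mid x\in\sigma\}$ for all $x\in X$, and \textbf{normal} if it is closed under diagonal intersections. A \textbf{measure} is a countably complete ultrafilter. We write $L(\RR,\mu)$ for the model constructed over $\RR$ with $\mu$ as a predicate.

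In the presence of a measure, a very modest lower bound on $\Theta$ yields determinacy.

\begin{theorem}[Trang \cite{Trang}]\label{trang}
Assume $\ZF+\DC+V=L(\RR,\mu)$, where $\mu$ is a normal fine measure on $\pow_{\omega_1}(\RR)$. If $\Theta>\omega_2$, then $\AD^+$ holds.
\end{theorem}

The resulting model is analyzed in \cite{Structure} and shown to be unique in \cite{RT}. Trang and Wilson \cite{TW} obtained $\AD^{L(\RR)}$ from $\DC$, the failure of $\square_{\omega_1}$, and a fine measure on $\pow_{\omega_1}(\RR)$ that need not be normal. With no measure at all, $\Theta>\omega_2$ is not enough: in Harrington's models \cite{Harrington} the continuum is large and projectively wellordered. There, however, $\Theta^{L(\RR)}$ is a successor cardinal. Trang \cite[Section 6]{Trang} therefore proposed the following measure-free form of Theorem \ref{trang}.

\medskip
\textbf{Conjecture.} If $L(\RR)$ satisfies $\DC$ and $\Theta$ is inaccessible there, then $L(\RR)\vDash\AD$.
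\medskip

Our main result refutes the conjecture, on either reading of ``inaccessible''. We know of no earlier model of $V=L(\RR)+\neg\AD$ in which $\Theta$ is a limit cardinal. Below, $\mathrm{HOD}(\RR)$ is the class of sets hereditarily definable from ordinals and reals.

\begin{theorem}\label{main}
Assume $V=L$ and let $\kappa$ be the least inaccessible cardinal. There is a set generic extension $L[G]$ in which every inner model $N$ of $\ZF$ with $L(\RR)\subseteq N\subseteq\mathrm{HOD}(\RR)$ satisfies the following.
\begin{enumerate}
\item $\Theta=\kappa$, and $\Theta$ is strongly inaccessible.
\item Every bounded subset of $\Theta$ is constructible from a real, and the cardinals below $\Theta$ are those of $L$.
\item There is an $\omega_1$-sequence of distinct reals. In particular, $\AD$ fails.
\end{enumerate}
\end{theorem}

Since $L[G]\vDash\ZFC$, its $L(\RR)$ satisfies $\DC$. So does its $L(\RR,\mu)$, where $\mu$ is the club filter on $\pow_{\omega_1}(\RR)$. Applying the theorem to the latter model, we see that Theorem \ref{trang} needs an ultrafilter even when $\Theta$ is inaccessible.

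\begin{corollary}
If an inaccessible cardinal is consistent, then so is $\ZF+\DC+V=L(\RR,\mu)+{}$``$\mu$ is a countably complete normal fine filter on $\pow_{\omega_1}(\RR)$''${}+{}$``$\Theta$ is strongly inaccessible''${}+\neg\AD$.
\end{corollary}

The large cardinal hypothesis of Theorem \ref{main} is optimal.

\begin{theorem}\label{equi}
These three theories are equiconsistent.
\begin{enumerate}
\item $\ZFC+{}$``there is an inaccessible cardinal''.
\item $\ZF+\DC+V=L(\RR)+{}$``$\Theta$ is strongly inaccessible''${}+\neg\AD$.
\item $\ZF+V=L(\RR)+{}$``$\Theta$ is weakly inaccessible''.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main} produces a model of (2) from a model of (1), and (2) implies (3). Under (3), $\Theta$ is a regular limit cardinal in $L$, hence inaccessible in $L$.
\end{proof}

The other hypotheses of Theorem \ref{trang} can be relaxed: $\DC$ is redundant, and $\Theta>\omega_2$ may be replaced by its consequence (3) below. This is a short deduction from known theorems and is not used later.

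\begin{theorem}\label{relax}
Assume $\ZF+V=L(\RR,\mu)$, where $\mu$ is a normal fine measure on $\pow_{\omega_1}(\RR)$. The following are equivalent.
\begin{enumerate}
\item $\AD^+$.
\item $\Theta>\omega_2$.
\item There is a fine measure on $\pow_{\omega_1}(\omega_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
As in \cite{IT}, normality shows that almost every $\sigma$ is closed under witnesses for a given total relation on $\RR$. This gives $\DC_\RR$, and then $\DC$, since every set is ordinal definable from $\mu$ and a real. So (1) and (2) are equivalent by Theorem \ref{trang} and the coding lemma. Pushing $\mu$ forward gives (3) from (2).

Suppose (3) holds and $\Theta=\omega_2$. Trang and Wilson \cite{TW} show that under $\ZF+\DC$, fine measures on $\pow_{\omega_1}(\RR)$ and $\pow_{\omega_1}(\Theta)$ yield an inner model $M\supseteq\RR$ of $\AD_\RR$. By Solovay \cite{Solovay}, every subset of $\pow_{\omega_1}(\RR)$ in $M$ contains or misses the set of closure points of some real strategy in $M$. Sets of closure points are in $\mu$ by normality, so $\mu\cap M\in M$. Hence $V=L(\RR,\mu\cap M)\subseteq M$. Then $\AD$ holds and $\Theta>\omega_2$, a contradiction.
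\end{proof}

We describe the proof of Theorem \ref{main}. We add a tree of height $\omega$ whose nodes are coded by reals, and attach to each node $x$ a function $S_x:\kappa\to2$. We arrange that $S_x(\alpha)=1$ just when, for some child $y$ of $x$, a certain pattern appears in $S_y\rest\alpha$. So $L(\RR)$ can recover all the $S_x$ by recursion on $\alpha$, and this gives it a map of $\RR$ onto each ordinal below $\kappa$. The difficulty is to prevent a map onto $\kappa$. For this we make the $S_x$, countably many at a time, generic for a $\kappa$-c.c.\ forcing, and then use the symmetry of the tree.

The chain condition comes from Jensen's method for building Souslin trees \cite{Jensen}. The idea of letting one branch determine the next level of another goes back to Jensen and Johnsbr{\aa}ten \cite{JJ}. To put the tree into $L(\RR)$ we use almost disjoint coding \cite{JS}, together with a version of it at $\omega_1$ of the kind used by L\"ucke \cite{Lucke} and by Asper\'o, Holy and L\"ucke \cite{AHL}.

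\section{Basic setup}

From now on the ground model is $L$, and $\kappa$ is its least inaccessible cardinal. Cardinals, cofinalities and $\xi^+$ are computed in $L$ unless we say otherwise. Limit cardinals are uncountable. Those below $\kappa$ are singular strong limits. We use two theorems of Jensen (see \cite{Jensen,Devlin}).

\begin{theorem}[Jensen]
Assume $V=L$.
\begin{enumerate}
\item There are clubs $c_\alpha\subseteq\alpha$, for singular limit ordinals $\alpha$, such that $\otp(c_\alpha)<\alpha$, and every limit point $\beta<\alpha$ of $c_\alpha$ is singular and satisfies $c_\beta=c_\alpha\cap\beta$.
\item If $E\subseteq\kappa$ is stationary, there is $\langle\Delta_\lambda\mid\lambda\in E\rangle$ such that for every $\Delta\subseteq L_\kappa$, the set of $\lambda\in E$ with $\Delta\cap L_\lambda=\Delta_\lambda$ is stationary.
\end{enumerate}
\end{theorem}

By Fodor's lemma, fix a stationary set $E\subseteq\kappa$ of limit cardinals of cofinality $\omega_1$ on which $\otp(c_\lambda)$ is constant. Fix $\langle\Delta_\lambda\mid\lambda\in E\rangle$ as in (2). By coherence,
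\begin{equation}\label{thin}
\text{for each singular }\gamma<\kappa,\text{ at most one limit point of }c_\gamma\text{ below }\gamma\text{ is in }E.
\end{equation}

\begin{lemma}\label{ladders}
There are cofinal sets $C_\alpha\subseteq\alpha$, for limit ordinals $\alpha\in\kappa\setminus E$, with the following properties.
\begin{enumerate}
\item If $\alpha\notin E$ is a limit cardinal, then $C_\alpha\subseteq\bigcup\{[\xi^+,\xi^{++})\mid\omega\le\xi\in c_\alpha\}$.
\item Suppose that for each $\lambda\in E$ we choose a cofinal $C_\lambda\subseteq\lambda$ of order type $\omega_1$, consisting of ordinals of cofinality $\omega_1$. Then $C_\alpha\cap C_\beta$ is bounded in $\beta$ for all limit ordinals $\beta<\alpha<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=\cf(\alpha)$. Call $\alpha$ \emph{short} if $\alpha=\gamma+\theta$ for some $\gamma$. Limit cardinals below $\kappa$ are not short. If $\alpha$ is not short, then $\gamma+\theta<\alpha$ for all $\gamma<\alpha$, so we can choose $C_\alpha$ of order type $\theta$ consisting of ordinals of cofinality $\theta$. When $\alpha$ is a limit cardinal, we choose it among the ordinals $\xi^++\theta$ with $\theta\le\xi\in c_\alpha$. If $\alpha=\gamma+\omega$, let $C_\alpha=\{\gamma+n+1\mid n<\omega\}$. In the remaining case $\alpha=\gamma+\nu^+$ for an infinite cardinal $\nu$, and we let $C_\alpha=\{\gamma+\nu\cdot\xi+1\mid\xi<\nu^+\}$.

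For (2), we may assume that $\beta$ is a limit point of $C_\alpha$. Then $\cf(\beta)<\cf(\alpha)$. If $\alpha$ is not short, the members of $C_\alpha$ have cofinality $\cf(\alpha)$, while those of $C_\beta$ are successors or have cofinality $\cf(\beta)$. If $\alpha$ is short, then $\beta=\gamma+\nu\cdot\xi$ with $\xi<\nu^+$ a limit. Every nonempty final segment of $\beta$ has order type greater than $\nu\ge\cf(\beta)$, so $\beta$ is not short. Thus $C_\beta$ consists of limit ordinals and $C_\alpha$ of successors. In both cases the two sets are disjoint.
\end{proof}

The sets $C_\lambda$ for $\lambda\in E$ will be chosen in the next section, as in (2).

\begin{definition}
A \textbf{string} is a function $s:\beta\to2$ with $2\le\beta<\kappa$. For $2\le\alpha\le\beta$, we say that $s$ \textbf{signals} $\alpha$ if either
\begin{itemize}
\item $\alpha$ is a successor, $s(0)=0$ and $s(\alpha-1)=0$; or
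\item $\alpha$ is a limit, $s(0)=1$, and $s$ is $0$ on $C_\alpha\setminus\xi$ for some $\xi<\alpha$.
\end{itemize}
The string is \textbf{quiet} if it does not signal its own length.
\end{definition}

Whether $s$ signals $\alpha$ depends only on $s\rest\alpha$. A string with last value $1$ is quiet.

Let $\LL$ be $\omega_1^{<\omega_1}$, ordered by extension. Each $\LL^n$ is $\sigma$-closed and has size at most $\omega_1$. We identify a generic for $\LL^n$ with a tuple $\vec a=(a_1,\dots,a_n)$ of functions from $\omega_1$ to $\omega_1$. We write $\vec a|k$ for $(a_1,\dots,a_k)$ and $\vec a\rest i$ for $(a_1\rest i,\dots,a_n\rest i)$. A statement about $\vec a$ is ``forced'' if it is forced by the appropriate $\LL^n$.

An \textbf{$n$-term} of length $\beta$ is a function $\tau$ from $\beta$ to the Boolean completion of $\LL^n$. It names a function $\tau[\vec a]:\beta\to2$, and every name for such a function is equivalent to a term. If $\beta<\lambda$ and $\lambda$ is a limit cardinal, there are fewer than $\lambda$ terms of length $\beta$.

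A \textbf{tree} is a rooted tree of height at most $\omega$. We write $|y|$ for the level of a node $y$, $y^-$ for its parent, and $y|k$ for its predecessor on level $k$. A \textbf{homomorphism} of trees preserves the root and the parent function.

\begin{definition}
A \textbf{system} of length $\beta$ on a tree $Y$, where $2\le\beta<\kappa$, is a family $\Phi=\langle\Phi_y\mid y\in Y\rangle$ in which $\Phi_y$ is a $|y|$-term of length $\beta$ and the term at the root is constantly $1$. For $\vec a$ generic for $\LL^{|y|}$, put
\[
\Phi(y,\vec a)=\langle\Phi_{y|k}[\vec a|k]\mid k\le|y|\rangle .
\]
A system $\Psi$ \textbf{extends} $\Phi$ if its tree contains $Y$ and $\Phi_y\subseteq\Psi_y$ for all $y\in Y$.
\end{definition}

A \textbf{labelling} of a tree $t$, of length $\delta<\omega_1$, is a family $\ell=\langle\ell_x\mid x\in t\rangle$ of functions $\ell_x:\delta\to\omega_1$, with the function at the root constantly $0$. We put $\vec\ell_x=(\ell_{x|1},\dots,\ell_x)\in\LL^{|x|}$. Finally, let $t^*=\omega^{<\omega}$.

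\section{Framework for the forcing}

By recursion on $\lambda\in E$ we define $C_\lambda$ and a system $\Phi^\lambda$ of length $\lambda$ on a tree $Y^\lambda\in L_\kappa$. For objects of length $\beta$, the next definition uses only the $C_\lambda$ and $\Phi^\lambda$ with $\lambda\le\beta$.

\begin{definition}\label{path}
Let $\vec a$ be generic for $\LL^n$. An \textbf{$\vec a$-path} of length $\beta$ is a sequence $\vec s=\langle s_0,\dots,s_n\rangle$ of strings of length $\beta$ such that:
\begin{enumerate}
\item[(P1)] $s_0$ is constantly $1$, and $s_k\in L[\vec a|k]$ for all $k\le n$;
\item[(P2)] if $0<k\le n$, $\alpha<\beta$ and $s_k$ signals $\alpha$, then $s_{k-1}(\alpha)=1$;
\item[(P3)] for each $\lambda\in E$ with $\lambda\le\beta$, there is $y\in Y^\lambda$ on level $n$ with $\vec s\rest\lambda=\Phi^\lambda(y,\vec a)$.
\end{enumerate}
Here $\vec s\rest\lambda$ is obtained by restricting each string. The path is \textbf{quiet} if all its strings are. A system $\Phi$ is \textbf{good} if for every $y$ it is forced that $\Phi(y,\vec a)$ is a quiet $\vec a$-path.

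If $\vec a$ is generic for $\LL^{n+1}$ and $\vec s$ is an $\vec a|n$-path, then a string $s$ with $\lh(s)\le\lh(\vec s)$ \textbf{continues} $\vec s$ if $(\vec s\rest\lh(s))^\frown\langle s\rangle$ is an $\vec a$-path.
\end{definition}

Shortening the strings of a path, or dropping its last string, gives a path. We shall meet three requirements, for all generic $\vec a$ of the appropriate length.
\begin{enumerate}
\item[(R1)] $\Phi^\lambda(y,\vec a)$ is an $\vec a$-path for each $y\in Y^\lambda$.
\item[(R2)] If $y\ne y'$ lie on the same level of $Y^\lambda$, then $\Phi^\lambda_y[\vec a]\ne\Phi^\lambda_{y'}[\vec a]$.
\item[(R3)] Suppose $y\in Y^\lambda$, $|y|=n$, and $s$ is a quiet string of length less than $\lambda$ that continues $\Phi^\lambda(y,\vec a|n)$. Then $y$ has a child $y'$ such that $\Phi^\lambda_{y'}[\vec a]$ extends $s$ and is quiet. If $s(0)=1$, then $y$ also has a child $y''$ such that $\Phi^\lambda_{y''}[\vec a]$ extends $s$ and signals $\lambda$.
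\end{enumerate}

\begin{lemma}[Extension]\label{ext}
Assume the requirements hold for all $\lambda\in E$ with $\lambda\le\gamma$. Let $\vec a$ be generic for $\LL^{n+1}$, let $\vec s$ be an $\vec a|n$-path of length $\gamma$, and let $s$ be a quiet string of length $\beta<\gamma$ that continues $\vec s$.
\begin{enumerate}
\item $s$ has a quiet extension of length $\gamma$ that continues $\vec s$.
\item If $s(0)=0$ and $\gamma$ is a successor, or $s(0)=1$ and $\gamma$ is a limit, then $s$ has an extension of length $\gamma$ that continues $\vec s$ and signals $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work in $L[\vec a]$ and use induction on $\gamma$. If $\gamma=\xi+1$, take a quiet extension of length $\xi$ continuing $\vec s$, and append $1$ for (1) or $0$ for (2). If $\gamma\in E$, apply (P3) to $\vec s$ and then use (R3) and (R1).

Let $\gamma\notin E$ be a limit ordinal. Put $Z=\emptyset$ for (1), and $Z=C_\gamma$ for (2). To \emph{fill} an interval is to assign $0$ to its members in $Z$ and $1$ to the others. Suppose a quiet extension of $s$ of length $\beta'$ continues $\vec s$, and we fill $[\beta',\beta'')$, where $\beta''\le\gamma$ and $(\beta',\beta'']$ misses $E$. The result signals no $\alpha\in(\beta',\beta'']$ other than possibly $\gamma$. For limit $\alpha$ this follows from Lemma \ref{ladders}(2). For successor $\alpha$ it holds because $Z=\emptyset$ or $s(0)=1$. So the result continues $\vec s$.

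If $\gamma$ is not a limit cardinal, choose $\beta'\in[\beta,\gamma)$ such that $(\beta',\gamma]$ contains no limit cardinal. Extend $s$ quietly to length $\beta'$ by induction, and fill $[\beta',\gamma)$.

If $\gamma$ is a limit cardinal, use (\ref{thin}) to choose an infinite $\xi_0\in[\beta,\gamma)$ such that no limit point of $c_\gamma$ above $\xi_0$ is in $E$. Go through the cardinals in $M=\{\xi^+\mid\xi\in c_\gamma\setminus\xi_0\}$ in increasing order. At $\theta\in M$, extend the current string quietly to length $\theta$ by induction, and then fill $[\theta,\theta^+)$. At a limit point $\delta\le\gamma$ of $M$, take the union. Such a $\delta$ is a limit cardinal, $\delta\notin E$, and $c_\delta=c_\gamma\cap\delta$. Since $\delta\notin E$, the union continues $\vec s$. By Lemma \ref{ladders}(1), a final segment of $C_\delta$ lies in the filled intervals. If $\delta<\gamma$, the union is therefore quiet by Lemma \ref{ladders}(2), and we can go on. If $\delta=\gamma$, it is quiet when $Z=\emptyset$ and signals $\gamma$ when $Z=C_\gamma$.
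\end{proof}

\begin{corollary}\label{systems}
Assume the requirements hold up to the lengths concerned.
\begin{enumerate}
\item Every path is continued by a quiet string of the same length.
\item A good system has good extensions of every greater length on the same tree.
\item Suppose a chain of good systems, of strictly increasing lengths, has a union of limit length $\delta\in\kappa\setminus E$. Appending $1$ to every term of the union gives a good system.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), extend $\langle1,1\rangle$. For (2), treat the nodes in order of level, using Lemma \ref{ext} and the maximal principle to obtain each new term. For (3), the union yields paths because $\delta\notin E$. The appended value secures (P2) at $\delta$ and makes every string quiet.
\end{proof}

We refer to the argument for (2) as extending \textbf{level by level}. It works equally well below a condition of $\LL^n$.

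\begin{definition}\label{seal}
Let $i<\omega_1$ and let $\Phi$ be a system on $Y$. A \textbf{task} is a pair $(e,\ell)$, where $e:t^*\to Y$ is a homomorphism and $\ell$ is a labelling of $t^*$ of length $i$ with the $\ell_x$ pairwise distinct. We say that $\Phi$ \textbf{$i$-seals} a set $\Delta$ if for every task $(e,\ell)$ there is $(\ell',\tau)\in\Delta$ such that $\ell'$ is a labelling of $t^*$ extending $\ell$, $\tau$ is a system on $t^*$, and
\[
\vec\ell'_x\Vdash\tau_x[\vec a]\subseteq\Phi_{e(x)}[\vec a]\qquad\text{for all }x\in t^*.
\]
\end{definition}

We now carry out the recursion. Fix $\lambda\in E$ and a cofinal sequence $\langle\gamma_i\mid i<\omega_1\rangle$ in $\lambda$. We build a chain of good systems $\Phi_i\in L_\lambda$, of lengths $\beta_i<\lambda$, on trees $Y_i\in L_\lambda$. Some nodes are \emph{flagged} when they are introduced. Start with the one-node tree and $\beta_0=2$. At limit $i<\omega_1$ use Corollary \ref{systems}(3), which applies because the supremum of the lengths has cofinality $\omega$. We pass from $i$ to $i+1$ in three steps.
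\begin{enumerate}
\item[(a)] For each $y\in Y_i$ and each $(|y|+1)$-term $\tau$ of length $\beta_i$ that is forced to be quiet and to continue $\Phi_i(y,\vec a||y|)$, add two children of $y$ with term $\tau$. Flag one of the two. This defines $Y_{i+1}$.
\item[(b)] If the resulting system has a good extension on $Y_{i+1}$, of length less than $\lambda$, that $i$-seals $\Delta_\lambda$, pass to such an extension.
\item[(c)] Choose a cardinal $\beta<\lambda$ greater than $\gamma_i$, $\omega_1$, $|Y_{i+1}|$ and the current length, and pass to a good extension of length $\beta$. List the nodes other than the root without repetition as $y_\xi$, using indices $\xi<\beta$. Let $\eta_i=\beta+\beta+\omega_1$. Extend the system to length $\eta_i+2$ by assigning $1$ everywhere, except that $y_\xi$ gets $0$ at $\beta+2\cdot\xi$ and every flagged node gets $0$ at $\eta_i$.
\end{enumerate}
The system obtained in (c) is good. The interval $(\beta,\eta_i+2]$ misses $E$. Each string gains at most two zeros, so it signals no limit ordinal in this interval. The successors it may signal there have the form $\beta+2\cdot\xi+1$ or $\eta_i+1$, and all strings have value $1$ at those positions. The construction stays in $L_\lambda$, since $\lambda$ is a strong limit cardinal of cofinality $\omega_1$.

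Let $Y^\lambda$ and $\Phi^\lambda$ be the unions, and let $C_\lambda=\{\eta_i\mid i<\omega_1\}$. This set has the form required in Lemma \ref{ladders}(2).

\begin{lemma}
$\Phi^\lambda$ satisfies (R1)--(R3).
\end{lemma}
\begin{proof}
(R1) holds because each $\Phi_i$ is good, and $y$ itself witnesses (P3) at $\lambda$. The zeros at the positions $\beta+2\cdot\xi$ give (R2).

For (R3), choose $i$ with $y\in Y_i$ and $\beta_i>\lh(s)$. By Lemma \ref{ext}, extend $s$ to a quiet string $s'$ of length $\beta_i$ continuing $\Phi_i(y,\vec a|n)$. By Corollary \ref{systems}(1) and mixing, $s'=\tau[\vec a]$ for one of the terms $\tau$ used in step (a). The unflagged child with term $\tau$ has value $1$ at every $\eta_j$ with $j\ge i$, and the flagged one has value $0$ there. These are $y'$ and $y''$.
\end{proof}

This completes the recursion.

\section{The chain condition}

\begin{definition}
For a countable tree $t$, let $\UU_t$ be the set of pairs $(\ell,\sigma)$ such that $\ell$ is a labelling of $t$ of nonzero length, $\sigma$ is a system on $t$, and each $\vec\ell_x$ forces that $\sigma(x,\vec a)$ is a quiet $\vec a$-path. Put $(\ell',\sigma')\le(\ell,\sigma)$ if for all $x\in t$ we have $\ell_x\subseteq\ell'_x$ and $\vec\ell'_x\Vdash\sigma_x[\vec a]\subseteq\sigma'_x[\vec a]$.
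\end{definition}

\begin{lemma}\label{sealing}
Let $\Delta\subseteq\UU_{t^*}$ be dense, let $i<\omega_1$, and let $\Phi$ be a good system on a tree $Y\in L_\kappa$. Then $\Phi$ has a good extension on $Y$ that $i$-seals $\Delta$.
\end{lemma}
\begin{proof}
Let $Y^*$ be the tree of pairs $(y,h)$, where $y\in Y$ and $h$ is a $|y|$-tuple of functions from $i$ to $\omega_1$. The parent of $(y,h)$ is $(y^-,h|(|y|-1))$. Giving $(y,h)$ the term $\Phi_y$ defines a good system $\Psi_0$ on $Y^*$.

For a task $(e,\ell)$, put $e^*(x)=(e(x),\vec\ell_x)$. This is a homomorphism from $t^*$ to $Y^*$, and it is injective because the $\ell_x$ are distinct. Say that a system $\Psi$ on $Y^*$ \emph{meets} the task if there is $(\ell',\tau)\in\Delta$ such that $\ell'$ extends $\ell$ and each $\vec\ell'_x$ forces $\tau_x[\vec a]\subseteq\Psi_{e^*(x)}[\vec a]$. This property passes to extensions of $\Psi$.

\medskip
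\noindent\textbf{Claim.} Every good system $\Psi$ on $Y^*$ has a good extension meeting a given task.
\medskip

The pair $(\ell,\langle\Psi_{e^*(x)}\mid x\in t^*\rangle)$ is in $\UU_{t^*}$. Let $(\ell',\tau)\in\Delta$ lie below it. We define $\Psi'$, of the same length as $\tau$, level by level. If $u=e^*(x)$ and $\vec a$ extends $\vec\ell'_x$, let $\Psi'_u[\vec a]=\tau_x[\vec a]$. This is unambiguous since $e^*$ is injective. The same clause then applies to all predecessors of $u$, so $\Psi'(u,\vec a)=\tau(x,\vec a)$ is a quiet path extending $\Psi(u,\vec a)$. In every other case, use Lemma \ref{ext} to extend $\Psi_u[\vec a]$ to a quiet string continuing the path already assigned to $u^-$. This proves the claim.

Let $\nu<\kappa$ be the number of tasks. There are fewer than $\kappa$ systems on $Y^*$ of any given length. So there is a limit cardinal $\gamma<\kappa$, with $\gamma>\lh(\Phi)$ and $\cf(\gamma)>\nu$, such that the claim holds for systems of length less than $\gamma$ with extensions of length less than $\gamma$. By (\ref{thin}), a final segment $c$ of $c_\gamma$ has no limit point below $\gamma$ in $E$.

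Starting with $\Psi_0$, meet the tasks one at a time. After each task, lengthen the system past a new element of $c$. At a limit stage the supremum of the lengths is less than $\gamma$ and is a limit point of $c$, so Corollary \ref{systems}(3) applies. We end with a good system $\Psi$ meeting all tasks.

Finally, define terms $\Phi'_y$ by
\[
\Phi'_y[\vec a]=\Psi_{(y,\vec a\rest i)}[\vec a].
\]
Then $\Phi'(y,\vec a)=\Psi((y,\vec a\rest i),\vec a)$, so $\Phi'$ is a good extension of $\Phi$. For any task $(e,\ell)$, the condition $\vec\ell_x$ forces $\Phi'_{e(x)}[\vec a]=\Psi_{e^*(x)}[\vec a]$. Hence $\Phi'$ $i$-seals $\Delta$.
\end{proof}

\begin{theorem}\label{cc}
$\UU_{t^*}$ has the $\kappa$-chain condition.
\end{theorem}
\begin{proof}
Let $A$ be a maximal antichain, and let $\Delta$ be the set of conditions below a member of $A$. By Lemma \ref{sealing}, club many $\lambda<\kappa$ have these two properties.
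\begin{itemize}
\item For every $i<\omega_1$, each good system in $L_\lambda$ has a good extension on the same tree, of length less than $\lambda$, that $i$-seals $\Delta$.
\item Each member of $\Delta\cap L_\lambda$ is below a member of $A\cap L_\lambda$.
\end{itemize}
Choose such a $\lambda\in E$ with $\Delta_\lambda=\Delta\cap L_\lambda$. The witnesses $(\ell',\tau)$ to sealing by a system of length less than $\lambda$ belong to $L_\lambda$. So step (b) succeeded at every stage of the construction of $\Phi^\lambda$.

Let $(\ell,\sigma)$ be any condition. We show that it is compatible with a member of $A\cap L_\lambda$, which gives $A\subseteq L_\lambda$. Extending level by level, assume $\lh(\sigma)\ge\lambda$. By (P3) and (R2), each $\vec\ell_x$ forces that there is a unique $y\in Y^\lambda$ with $\sigma(x,\vec a)\rest\lambda=\Phi^\lambda(y,\vec a)$. Since $t^*$ is countable, we can extend $\ell$ so that each $\vec\ell_x$ decides this node, say as $e(x)$. By uniqueness, $e$ is a homomorphism.

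Choose $i<\omega_1$ greater than the length of $\ell$ such that the range of $e$ lies in $Y_i$. Extend $\ell$ to length $i$, making the $\ell_x$ pairwise distinct. Then $(e,\ell)$ is a task at stage $i$. So there is $(\ell',\tau)\in\Delta\cap L_\lambda$ such that $\ell'$ extends $\ell$ and
\[
\vec\ell'_x\Vdash\tau_x[\vec a]\subseteq\Phi^\lambda_{e(x)}[\vec a]\subseteq\sigma_x[\vec a]\qquad\text{for all }x\in t^*.
\]
Thus $(\ell',\sigma)$ lies below both $(\ell,\sigma)$ and $(\ell',\tau)$, and the latter is below a member of $A\cap L_\lambda$.
\end{proof}

\section{Coding into $L(\RR)$}

Let $X$ be the tree $\kappa^{<\omega}$. A \textbf{subtree} of $X$ is a nonempty subset closed under initial segments. Let $\Sigma=\omega_1\times\omega_1\times{}^22$.

\begin{definition}
A condition in $\PP$ is a tuple $p=(t,\ell,\sigma,D)$ such that:
\begin{itemize}
\item $t$ is a countable subtree of $X$ and $(\ell,\sigma)\in\UU_t$; we write $\delta$ for the length of $\ell$;
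\item for each $x\in t\setminus\{\emptyset\}$, $\vec\ell_x$ decides $\sigma_x[\vec a]\rest2$, say as $k_x$;
\item $D$ is a countable subset of $\Sigma^{\le\delta}$.
\end{itemize}
For $x\in t\setminus\{\emptyset\}$, put $w^p_x=\langle(\ell_{x^-}(\xi),\ell_x(\xi),k_x)\mid\xi<\delta\rangle$. We let $p'=(t',\ell',\sigma',D')\le p$ if:
\begin{itemize}
\item $t\subseteq t'$, and the restriction of $(\ell',\sigma')$ to $t$ is below $(\ell,\sigma)$ in $\UU_t$;
\item $D'\cap\Sigma^{\le\delta}=D$;
\item $w^{p'}_x\rest\xi\notin D'$ whenever $x\in t\setminus\{\emptyset\}$ and $\delta<\xi\le\delta'$.
\end{itemize}
\end{definition}

We write $t^p$, $\sigma^p$ and so on for the parts of $p$. Keeping $D$ fixed, we can extend $p$ by lengthening its labelling arbitrarily, or by lengthening its system level by level. We can also add a new child $y$ of a node $x\in t$. For this we may use any label, and any term that $\vec\ell_y$ forces to be quiet, to continue the path of $x$, and to have two given initial values.

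\begin{lemma}\label{closed}
$\PP$ is $\sigma$-closed.
\end{lemma}
\begin{proof}
Given a decreasing sequence $\langle p_n\mid n<\omega\rangle$, take the unions of the trees, of the labellings and of the sets $D^{p_n}$. Let $\sigma_x(\xi)=\sigma^{p_n}_x(\xi)$ for the least $n$ for which this is defined. Then $\vec\ell_x$ forces that $\sigma_x[\vec a]$ is the union of the $\sigma^{p_n}_x[\vec a]$. If the supremum of the lengths of the systems is not attained, it has cofinality $\omega$ and so is not in $E$. In that case append $1$ to every term. The result is a lower bound.
\end{proof}

Let $g\subseteq\PP$ be generic over $L$. Taking unions over $p\in g$, we obtain a set $D$, functions $a_x:\omega_1\to\omega_1$ for $x\in X$, and functions $w_x:\omega_1\to\Sigma$ for $x\ne\emptyset$. By density, the $a_x$ are distinct and $\vec a_x=(a_{x|1},\dots,a_x)$ is $\LL^{|x|}$-generic over $L$. The strings $\sigma^p_x[\vec a_x]$, for $p\in g$, have as their union a function $S_x:\kappa\to2$. The function $w_x$ records $a_{x^-}$, $a_x$ and $S_x\rest2$. Put $W=\{w_x\mid x\ne\emptyset\}$.

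\begin{lemma}\label{generic}
The following hold in $L[g]$.
\begin{enumerate}
\item For $x\ne\emptyset$ and $2\le\alpha<\kappa$, $S_x(\alpha)=1$ if and only if $S_y\rest\alpha$ signals $\alpha$ for some child $y$ of $x$.
\item If $\theta<\kappa$ is an infinite cardinal of $L$ and $\theta\le\beta<\theta^+$, then for some $x\ne\emptyset$, $\beta$ is the least $\xi\ge\theta$ with $S_x(\xi)=0$.
\item A function $w:\omega_1\to\Sigma$ is in $W$ if and only if $\{\xi<\omega_1\mid w\rest\xi\in D\}$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The implication from right to left is (P2). Conversely, let $p$ be any condition such that $x\in t^p$, $\lh(\sigma^p)>\alpha$, and $\vec\ell_x$ forces $\sigma^p_x[\vec a](\alpha)=1$. We add a new child $y$ of $x$ whose string signals $\alpha$. If $\alpha=2$, start with $\langle0,0\rangle$. If $\alpha>2$, apply Lemma \ref{ext}(2) to $\langle0,1\rangle$ when $\alpha$ is a successor, and to $\langle1,1\rangle$ when $\alpha$ is a limit. This gives a string of length $\alpha$ that signals $\alpha$ and continues the path of $x$. Append $1$. The result is quiet, and it still continues the path of $x$ because the string of $x$ has value $1$ at $\alpha$. Now extend it to length $\lh(\sigma^p)$ by Lemma \ref{ext}(1). So (1) follows by density.

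(2) Given $p$, lengthen its system beyond $\beta+1$. Extend $\langle1,1\rangle$ to a quiet string of length $\theta$ continuing the path of the root. Put $1$ on $[\theta,\beta)$ and $0$ at $\beta$. The result is quiet, since its first value is $1$ and its length is a successor. It continues the path of the root, since $(\theta,\beta+1]$ misses $E$ and (P2) is automatic. Extend it by Lemma \ref{ext}(1) and assign it to a new child of the root.

(3) For $w\in W$ the set is bounded by the definition of the order. Suppose $p$ forces that $\dot w:\omega_1\to\Sigma$ is not in $\dot W$, and let $\xi<\omega_1$. Using Lemma \ref{closed}, build $p\ge p_0\ge p_1\ge\cdots$ whose labellings have lengths $\xi<\delta_0<\delta_1<\cdots$. Arrange that $p_{n+1}$ decides $\dot w\rest\delta_n$, and that it forces $\dot w\rest\delta_{n+1}\ne\dot w_x\rest\delta_{n+1}$ for all $x\in t^{p_n}\setminus\{\emptyset\}$. Let $q$ be the lower bound constructed in Lemma \ref{closed}, and let $\delta=\sup_n\delta_n$. Then $q$ decides $\dot w\rest\delta$, say as $v$, and $v$ differs from every $w^q_x$. So adding $v$ to $D^q$ gives a condition that is still below every $p_n$. It forces $\dot w\rest\delta\in\dot D$.
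\end{proof}

Next we code $D$ and the $w_x$ by reals. Fix in $L$ an almost disjoint family $\langle d_u\mid u\in L_{\omega_1}\rangle$ of infinite subsets of $\omega$. Let $A_\emptyset=D$, and for $x\ne\emptyset$ let $A_x$ be the graph of $w_x$. These are subsets of $L_{\omega_1}$.

In $L[g]$, let $\QQ$ be the finite support product of the almost disjoint codings of the $A_x$. A condition is a finite function $b$ on a subset of $X$, with $b(x)=(v,F)$, where $v\in2^{<\omega}$ and $F\subseteq A_x$ is finite. An extension may enlarge the domain, lengthen $v$ and enlarge $F$, but the new values of $v$ must be $0$ on $\bigcup_{u\in F}d_u$. The poset $\QQ$ is Knaster. A generic $H\subseteq\QQ$ adds sets $r_x\subseteq\omega$ such that
\[
A_x=\{u\in L_{\omega_1}\mid r_x\cap d_u\text{ is finite}\}.
\]
Our model is $L[G]=L[g][H]$. It has the same $\omega_1$ as $L$. From now on, $\RR$ denotes its set of reals.

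\begin{lemma}\label{lower}
In $L(\RR)$, every nonzero ordinal below $\kappa$ is a surjective image of $\RR$.
\end{lemma}
\begin{proof}
First, any $w:\omega_1\to\Sigma$ in $L[G]$ whose proper initial segments are in $L$ belongs to $L[g]$. Indeed, let $b$ force that $\dot w$ is such a function, and choose $b_\xi\le b$ deciding $\dot w\rest\xi$ for each $\xi<\omega_1$. Uncountably many $b_\xi$ are pairwise compatible, so their decisions cohere to a function $w^*\in L[g]$. By the countable chain condition, some extension of $b$ forces uncountably many of these $b_\xi$ into $H$. It therefore forces $\dot w=w^*$.

The reals $r_x$ put $D$ and each $w_x$ into $L(\RR)$. By the previous paragraph and Lemma \ref{generic}(3), $W$ is the set of $w:\omega_1\to\Sigma$ in $L(\RR)$ all of whose proper initial segments are in $L$, and only boundedly many of them in $D$. So $W\in L(\RR)$. Decoding reals gives a map of $\RR$ onto $W$ in $L(\RR)$.

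From $w_x$ and $w_y$ we can read off $S_x\rest2$ and whether $y$ is a child of $x$. The sequence of the $C_\alpha$ is in $L$. Hence Lemma \ref{generic}(1) defines, in $L(\RR)$ and by recursion on $\alpha$, the function $w_x\mapsto S_x$ on $W$. By Lemma \ref{generic}(2), $L(\RR)$ then has a map of $W$ onto $[\theta,\theta^+)$ for every infinite cardinal $\theta<\kappa$ of $L$.
\end{proof}

\section{$\Theta$ in $L(\RR)$}

Let $\FF$ be the dense part of $\PP*\dot\QQ$ consisting of the pairs $q=(p,b)$ such that $b\in L$, $\operatorname{dom}(b)\subseteq t^p$, and each finite set $F$ in $b(x)$ is contained in the part of $A_x$ specified by $p$. We regard $G$ as generic for $\FF$, and write $t^q$, $\sigma^q$, $b^q$ and so on for the parts of $q$.

For a subtree $t\subseteq t^q$, let $q\rest t$ be obtained by discarding the nodes outside $t$ and keeping $D^q$. Then $q\le q\rest t$. Put $\FF_t=\{q\in\FF\mid t^q=t\}$. Every automorphism of the tree $X$ acts on $\FF$ by renaming nodes.

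\begin{lemma}\label{amalg}
Suppose $t\subseteq t^q$, $q'\le q\rest t$ and $t^q\cap t^{q'}=t$. Then $q$ and $q'$ are compatible.
\end{lemma}
\begin{proof}
We enlarge $q'$ by the nodes $x\in t^q\setminus t$, keeping $D^{q'}$. If $\delta^{q'}>\delta^q$, extend $\ell^q_x$ to length $\delta^{q'}$, using at position $\delta^q$ a countable ordinal that occurs in no member of $D^{q'}$. Then no new initial segment of $w_x$ is in $D^{q'}$.

Extend the terms $\sigma^q_x$ to length $\lh(\sigma^{q'})$ level by level. Lemma \ref{ext} applies because the string of $x$ is quiet and the new path of $x^-$ is forced to extend its old path. Finally, use $b^q$ on $t^q\setminus t$. The result extends both conditions.
\end{proof}

Call a countable subtree $t$ \textbf{full} if each of its nodes has infinitely many children in $t$. Full subtrees are isomorphic to $t^*$, and every countable subtree is contained in one.

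\begin{lemma}\label{Fcc}
If $t$ is full, then $\FF_t$ has the $\kappa$-chain condition.
\end{lemma}
\begin{proof}
Among $\kappa$ conditions, $\kappa$ many have the same $\ell$, $\langle k_x\rangle$, $D$ and $b$, since there are only $\omega_1$ possibilities. By Theorem \ref{cc}, the $\UU_t$-parts of two of these have a common extension. Together with the same $D$ and $b$, it gives a common extension in $\FF_t$.
\end{proof}

For a countable subtree $t$, a \textbf{$t$-name} is a countable set $\dot z\in L$ of pairs $(n,b)$, where $n<\omega$ and $b$ is a finite function from a subset of $t$ to $2^{<\omega}\times[L_{\omega_1}]^{<\omega}$. It names the real $\{n\mid\exists q\in G\ (n,b^q)\in\dot z\}$. There are $\omega_1$ many $t$-names. Every real of $L[G]$ has a $t$-name for some $t$: it has a countable nice $\QQ$-name in $L[g]$, and that name is in $L$ by Lemma \ref{closed}.

\begin{lemma}\label{restrict}
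Let $\varphi$ be a formula of set theory whose parameters are ordinals and $t$-names. If $t\subseteq t^q$ and $q\Vdash\varphi$, then $q\rest t\Vdash\varphi$.
\end{lemma}
\begin{proof}
Otherwise some $q'\le q\rest t$ forces $\neg\varphi$. Choose an automorphism $\pi$ of $X$ that fixes $t$ pointwise and satisfies $\pi[t^q]\cap t^{q'}=t$. It fixes every $t$-name, so $\pi(q)\Vdash\varphi$. But $\pi(q)\rest t=q\rest t$, so $\pi(q)$ is compatible with $q'$ by Lemma \ref{amalg}.
\end{proof}

\begin{lemma}\label{upper}
In $L[G]$, every function $f:\RR\to\kappa$ that is ordinal definable from a real has bounded range.
\end{lemma}
\begin{proof}
Let $\dot z_0$ be a $t_0$-name for the real parameter. Let $\varphi(\dot z_0,\dot z,\beta)$, with ordinal parameters suppressed, say that $\beta$ is the least ordinal which the definition of $f$ assigns to $\dot z$. Choose a countable subtree $t\supseteq t_0$ in which every node has infinitely many children outside $t_0$. In $L$, let
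\[
B=\{\beta<\kappa\mid q\Vdash\varphi(\dot z_0,\dot z,\beta)\text{ for some }q\in\FF\text{ and some $t$-name }\dot z\}.
\]
By Lemma \ref{restrict}, the witnesses $q$ may be taken in $\FF_t$. For a fixed $\dot z$, witnesses for different $\beta$ are incompatible. So $|B|<\kappa$ by Lemma \ref{Fcc}, and $B$ is bounded in $\kappa$.

Now let $z$ be any real, with a $t'$-name $\dot z$ for some $t'\supseteq t_0$. Let $\beta=f(z)$, and let $q$ force $\varphi(\dot z_0,\dot z,\beta)$. There is an automorphism $\pi$ of $X$ that fixes $t_0$ pointwise and maps $t'$ into $t$. Then $\pi(\dot z)$ is a $t$-name and $\pi(q)\Vdash\varphi(\dot z_0,\pi(\dot z),\beta)$. So $\beta\in B$.
\end{proof}

\begin{lemma}\label{bounded}
Let $\alpha<\kappa$, and let $A\subseteq\alpha$ be ordinal definable from a real in $L[G]$. Then $A\in L[z]$ for a real $z$ such that $L[z]$ is a generic extension of $L$ by a poset of size $\omega_1$.
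\end{lemma}
\begin{proof}
Let $t$ be full and such that the real parameter has a $t$-name. For $\xi<\alpha$, let $\varphi_\xi$ express ``$\xi\in A$'' using that name. In $L$, choose a maximal antichain $B_\xi$ in $\{q\in\FF_t\mid q\Vdash\varphi_\xi\}$.

Suppose $q\Vdash\varphi_\xi$ and $t\subseteq t^q$. By Lemma \ref{restrict}, $q\rest t$ is compatible in $\FF_t$ with a member of $B_\xi$. By Lemma \ref{amalg}, $q$ is compatible with that member too. Therefore
\[
\xi\in A\iff G\cap B_\xi\ne\emptyset .
\]
By Lemma \ref{Fcc}, $B=\bigcup_{\xi<\alpha}B_\xi$ has size less than $\kappa$. Choose $q_0\in G\cap\FF_t$ whose system is longer than the systems of all members of $B$. Put
\[
K=\{q\in\FF_t\mid q\le q_0\text{ and }\sigma^q=\sigma^{q_0}\}.
\]
This poset has size $\omega_1$. For $q\le q_0$ in $\FF$, let $\bar q\in K$ be $q\rest t$ with its system replaced by $\sigma^{q_0}$. Then $q\le\bar q$.

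The set $G\cap K$ is a filter on $K$, because $\bar q$ is below every member of $K$ that $q$ is below. It is generic over $L$. Indeed, let $\Delta\subseteq K$ be dense, let $q\le q_0$, and choose $q'\in\Delta$ below $\bar q$. Replacing the system of $q'$ by that of $q\rest t$ gives a condition below both $q'$ and $q\rest t$. By Lemma \ref{amalg}, $q'$ is compatible with $q$.

If $q\in G$ is below $q_0$ and below some $q_1\in B$, then $\bar q\le q_1$, since $\sigma^{q_1}$ is shorter than $\sigma^{q_0}$. So a member of $B$ is in $G$ exactly when it is above a member of $G\cap K$. Hence $A\in L[G\cap K]$.

Let $z$ be a real coding $\langle r_x\mid x\in t\rangle$ by means of an enumeration of $t$ in $L$. Clearly $z\in L[G\cap K]$. Conversely, $D$ and $\langle w_x\mid x\in t\setminus\{\emptyset\}\rangle$ are in $L[z]$. A condition $q\in K$ is in $G$ if and only if:
\begin{itemize}
\item $D^q=D\cap\Sigma^{\le\delta^q}$;
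\item for all $x\in t\setminus\{\emptyset\}$, we have $w^q_x\subseteq w_x$, and $w_x\rest\xi\notin D$ for all $\xi>\delta^q$;
\item whenever $b^q(x)=(v,F)$, the characteristic function of $r_x$ extends $v$, and $r_x\cap d_u\subseteq\lh(v)$ for all $u\in F$.
\end{itemize}
These conditions are clearly necessary. Suppose they hold, and let $q'\in G$ be below $q_0$, with a longer labelling than $q$ and longer stems $v$ on $\operatorname{dom}(b^q)$. Adding the finite sets $F$ of $q$ to those of $q'$ gives a common extension of $q$ and $q'$. So $q$ is compatible with every member of $G$, and $q\in G$. Thus $L[z]=L[G\cap K]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L(\RR)\subseteq N\subseteq\mathrm{HOD}(\RR)$. By Lemmas \ref{lower} and \ref{upper}, $\Theta^N=\kappa$. A cofinal map in $N$ from some $\alpha<\kappa$ to $\kappa$ would give a cofinal map from $\RR$ to $\kappa$. So $\kappa$ is regular in $N$.

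Each model $L[z]$ in Lemma \ref{bounded} has the same cardinals as $L$, because the poset has size $\omega_1$ and $\omega_1$ is preserved in $L[G]$. A collapse of a cardinal below $\kappa$ would be coded by a bounded subset of $\kappa$. So Lemma \ref{bounded} gives (2).

Let $\alpha<\kappa$ be an infinite cardinal. Every subset of $\alpha$ in $N$ lies in one of these models $L[z]$, and hence in $L_{\alpha^+}[z]$ by condensation. For a real $z$ and $\xi<\alpha^+$, send $(z,\xi)$ to the $\xi$-th set in the canonical wellordering of $L[z]$ if that set is a subset of $\alpha$, and to $\emptyset$ otherwise. This is a map in $N$ from $\RR\times\alpha^+$ onto $\pow(\alpha)\cap N$. Since $\alpha^+<\kappa$, Lemma \ref{lower} now gives a map in $N$ from $\RR$ onto $\pow(\alpha)\cap N$. This completes (1).

Finally $\omega_1^N=\omega_1^L$, so the constructible reals in their canonical order witness (3).
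\end{proof}

\section{Open problems and questions}

The coding in Section 5 uses $\omega_1=\omega_1^L$, and the perfect set property fails in our model. The argument does not settle whether the conjecture can be repaired by assuming more about $\omega_1$.

\medskip
\textbf{Open problem.} Suppose $L(\RR)\vDash\DC+{}$``$\omega_1$ is measurable''${}+{}$``$\Theta$ is strongly inaccessible''. Does $\AD$ hold in $L(\RR)$? What if measurability is replaced by the perfect set property for all sets of reals?
\medskip

Under $\AD$, Woodin showed that $\Theta^{L(\RR)}$ is a Woodin cardinal in $\mathrm{HOD}^{L(\RR)}$. In our model $\Theta$ is the least inaccessible cardinal of $L$, which leaves a wide gap.

\medskip
\textbf{Open problem.} Suppose that in $L(\RR)$, $\DC$ holds and $\Theta$ is both strongly inaccessible and Woodin in $\mathrm{HOD}$. Does $\AD$ hold there?

\end{document}
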